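\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1: #2.}\;}

\begin{document}

\title[Extrapolated Learning in Harmonic Games]
{Extrapolated Learning in Harmonic Games:\\
A Short Proof via Two-Sided Regret Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Legacci, Mertikopoulos, Papadimitriou, Piliouras and Pradelski showed that follow-the-regularized-leader with an extrapolation step converges to the set of Nash equilibria in every harmonic game.
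We give a short, elementary proof of this theorem, for the same algorithms and learning rates.
In a harmonic game, a positive combination of the regrets against pure actions vanishes identically, so these regrets are bounded from below as soon as they are bounded from above.
The gain from each deviation is then a slowly varying sequence with bounded partial sums, and such a sequence must tend to zero.
The argument never differentiates the regularizer, so the smoothness hypothesis of the original theorem is not needed.
An example shows that the conclusion cannot be strengthened to convergence to a single equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

Whether players who adapt myopically ever reach an equilibrium depends on the game they are playing.
In a potential game, they share an objective that can serve to measure their progress.
\emph{Harmonic games}, introduced by Candogan et al.~\cite{CMOP11} and generalized by Abdou et al.~\cite{APSV22}, are what remains of a finite game once its potential component is removed.
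They include all two-player zero-sum games with a fully mixed equilibrium, but they may also have many players, a non-monotone payoff field, and a non-convex set of equilibria.

The behavior of follow-the-regularized-leader (FTRL) in these games was determined by Legacci et al.~\cite{LMPPP24}.
In continuous time, play is recurrent.
In discrete time, an extrapolation step gives every player constant regret and drives play to the set of Nash equilibria.
This last statement, \cite[Theorem~4]{LMPPP24}, is their main convergence result and the subject of this paper.

Its proof has two halves: the players' steps tend to zero, and this forces equilibrium.
The second half is delicate, because a strategy can stall at or near the boundary of the simplex while the scores behind it keep moving (see \cite{Ora26} for this obstacle in saddle-point problems).
In \cite{LMPPP24}, the first half rests on a calculus of Fenchel couplings.
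The second uses a quasi-Fej\'er argument, a boundedness lemma for score differences taken from \cite{MPP18}, convergent subsequences of scores, and a passage to the limit in the optimality conditions of a smooth regularizer.
Later analyses obtain rates, but under narrower hypotheses.
The FTRL results of Zhou et al.~\cite{ZDW25} concern the optimistic variant with regularizers that are both smooth and Legendre.
Lazarsfeld et al.~\cite{LBA+26} prove linear convergence for Legendre regularizers, under a Hessian stability condition and a non-degeneracy condition on the game.
Neither covers FTRL with the Euclidean regularizer.
This leads us to ask:
\begin{center}
\itshape
Can convergence in harmonic games be read directly off the players' regret?
\end{center}

We show that it can. Our contributions are the following:
\begin{enumerate}
\item
We prove the convergence theorem of \cite{LMPPP24} in full, and without its smoothness hypothesis (Theorem~\ref{thm:main}).
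The proof applies the definition of a harmonic game twice to a single regret inequality: once to make the steps vanish, and once to bound the regrets from below.
An average over a window of $k$ rounds then finishes the argument.
It quotes no outside result, and uses none of the tools listed above.
\item
On the way, we recover the constant regret estimate proved in \cite{LMPPP24}, with a smaller constant (Theorem~\ref{thm:regret}).
\item
We exhibit a harmonic game in which the iterates accumulate on a whole circle of equilibria, so the word ``set'' cannot be removed from the theorem (Appendix~\ref{app:example}).
\end{enumerate}

Several ingredients are borrowed.
Our regret inequality is of the type developed by Rakhlin and Sridharan~\cite{RS13} and Syrgkanis et al.~\cite{SALS15}.
Deducing square-summable steps from a nonnegative sum of regrets is the method of Anagnostides et al.~\cite{APFS22}, which Zhou et al.~\cite{ZDW25} adapted to harmonic games; see also \cite{Pop80,HAM21}.
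Long windows already appear in the last step of the proof in \cite{LMPPP24}, where they are applied to limit points of scores.
The closest precedent for using them on regrets is the work of Cai et al.~\cite{CFG+25}, who derive a random-iterate rate from bounded interval regret for optimistic multiplicative weights in two-player zero-sum games with a fully mixed equilibrium.
The fact about sequences that ends our proof is a discrete form of a classical argument of Landau~\cite{Lan14}, and a relative of Barbalat's lemma~\cite{FW16}.
What we add is the observation that harmonicity itself makes the regret bound two-sided, and that this replaces the whole second half of the original proof.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Finite games}

Each player $i\in\{1,\dots,N\}$ has a finite set of actions $\A_i$, a simplex of mixed strategies $\X_i=\Delta(\A_i)$, and a payoff function $u_i$, extended multilinearly to $\X=\prod_i\X_i$.
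The \emph{payoff field} of player $i$ is $v_i(x)=(u_i(\alpha;x_{-i}))_{\alpha\in\A_i}$, so $u_i(x)=\pair{v_i(x)}{x_i}$.
Each $\R^{\A_i}$ carries a norm $\norm{\cdot}$ with dual $\norm{\cdot}_*$.
On profiles we set $\norm{x}^2=\sum_i\norm{x_i}^2$, as in the estimates of \cite{LMPPP24} (Remark~\ref{rem:variants} treats other choices).
We fix $G_i>0$ such that $\norm{v_i(x')-v_i(x)}_*\le G_i\norm{x'-x}$ on $\X$.

The \emph{gain} of player $i$ from deviating to $\alpha\in\A_i$ is
\[
r_{i\alpha}(x)=u_i(\alpha;x_{-i})-u_i(x).
\]
A profile $x$ is a \emph{Nash equilibrium} if $r_{i\alpha}(x)\le0$ for all $i$ and $\alpha$.

\subsection{Harmonic games}

The game is \emph{harmonic} if there are weights $\mu_{i\alpha}>0$ such that
\begin{equation}
\label{eq:HG}
\tag{HG}
\sum_{i}\sum_{\alpha\in\A_i}\mu_{i\alpha}\,r_{i\alpha}(x)=0
\end{equation}
at every pure profile $x$.
Taking expectations over a pure profile drawn from a mixed one shows that \eqref{eq:HG} then holds for all $x\in\X$.
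We write $m_i=\sum_\alpha\mu_{i\alpha}$ and $L=\max_i m_iG_i$.

\subsection{Regularizers and choice maps}

Player $i$ uses a continuous \emph{regularizer} $h_i\colon\X_i\to\R$ that is $K_i$-strongly convex for some $K_i>0$, meaning that
\[
h_i(sp+(1-s)p')\le s h_i(p)+(1-s)h_i(p')-\tfrac12K_i\,s(1-s)\norm{p-p'}^2
\]
for all $p,p'\in\X_i$ and $s\in[0,1]$.
We set $H_i=\max h_i-\min h_i$.
For a score vector $y\in\R^{\A_i}$, we let
\[
h_i^*(y)=\max_{p\in\X_i}\{\pair{y}{p}-h_i(p)\},
\]
and we write $Q_i(y)$ for the unique maximizer.

\section{Discrete-time analysis: Convergence via two-sided regret bounds}
\label{sec:results}

\subsection{Extrapolated FTRL}

The algorithm of \cite{LMPPP24} starts from $y_{1/2}=y_1=0$ and, for $n=1,2,\dots$, sets
\begin{equation}
\label{eq:FTRL+}
\tag{FTRL+}
\begin{aligned}
y_{i,n+1/2}&=y_{i,n}+\eta_i\bigl[\lambda_i v_i(x_n)+(1-\lambda_i)v_i(x_{n-1/2})\bigr],\\
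y_{i,n+1}&=y_{i,n}+\eta_i v_i(x_{n+1/2}),
\end{aligned}
\end{equation}
where $x_{i,t}=Q_i(y_{i,t})$ for every $t\in\{\frac12,1,\frac32,\dots\}$.
We call $x_n$ the \emph{base state} and $x_{n+1/2}$ the \emph{leading state}.
Each player chooses a coefficient $\lambda_i\in[0,1]$; the values $0$ and $1$ give optimistic and extra-step FTRL respectively.
As in \cite{LMPPP24}, the learning rates satisfy
\begin{equation}
\label{eq:rate}
0<\eta_i\le\frac{m_iK_i}{2(N+2)L}.
\end{equation}

\subsection{Analysis \& results}

The scores accumulate the payoffs of the leading states, so we measure the regret of player $i$ against the action $\alpha$ by
\[
R_{i\alpha}(T)=\sum_{n=1}^T r_{i\alpha}(x_{n+1/2}),\qquad T\ge0.
\]
By linearity, the player's regret against the best mixed strategy is $\max_\alpha R_{i\alpha}(T)$.

\begin{theorem}
\label{thm:regret}
Suppose that the players of a harmonic game follow \eqref{eq:FTRL+} with learning rates \eqref{eq:rate}.
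Then $\sum_t\norm{x_{t+1/2}-x_t}^2<\infty$, the sum being over $t=1,\frac32,2,\dots$, and for all $i$, $\alpha$ and $T$,
\[
R_{i\alpha}(T)\le B_i:=\frac{H_i}{\eta_i}+\frac{G_i}{(N+1)(N+2)}\sum_j\frac{H_j}{\eta_jG_j}.
\]
\end{theorem}

The corresponding bound in \cite[Theorem~3]{LMPPP24} has $2$ in place of $1/(N+1)$.%
\footnote{That theorem is displayed with base states, but the sum estimated in its proof \cite[Appendix~D.2]{LMPPP24} runs over leading states, as ours does. We make no claim about the sum over base states. Theorem~\ref{thm:main} is unaffected: it is proved for the base states, as in \cite{LMPPP24}.}
We now come to the main result.

\begin{theorem}
\label{thm:main}
Suppose that the players of a harmonic game follow \eqref{eq:FTRL+} with learning rates \eqref{eq:rate}.
Then $r_{i\alpha}(x_n)\to0$ for all $i$ and $\alpha$, and $x_n$ converges to the set of Nash equilibria.
\end{theorem}

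Both theorems come from summing \eqref{eq:HG} along the leading states, which gives
\begin{equation}
\label{eq:balance}
\sum_{i,\alpha}\mu_{i\alpha}R_{i\alpha}(T)=0\qquad\text{for all }T.
\end{equation}
Large steps would make this sum negative, so the steps must vanish and the regrets stay bounded from above.
By \eqref{eq:balance} again, no regret can then be very negative.
Finally, a gain of size $\varepsilon$ at a late stage would persist for many rounds, since play has slowed down, and would push $R_{i\alpha}$ out of its bounded range.
The complete proofs are in Appendix~\ref{app:proofs}.

\section{Concluding remarks}

In this proof, the regularizer serves only to establish a regret inequality.
The passage to equilibrium does not involve the algorithm at all: in a harmonic game, any sequence of play with bounded regret and vanishing steps approaches the set of Nash equilibria.

The example of Appendix~\ref{app:example} shows that convergence to a point, or at a geometric rate, requires further hypotheses, such as those of \cite{LBA+26}.
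We do not know the best rate in the generality of Theorem~\ref{thm:main}; Remark~\ref{rem:rate} gives one for a typical iterate.
For completeness, Appendix~\ref{app:continuous} also derives the recurrence theorem of \cite{LMPPP24} from \eqref{eq:HG}.
Neither of these two appendices is used in the main proof.

\appendix

\section{Discrete-time analysis}
\label{app:proofs}

\subsection{A regret inequality}

We first record two consequences of strong convexity, omitting the player index.
Let $x=Q(y)$, $x'=Q(y')$ and $f=\pair{y}{\cdot}-h$.
Since $x$ maximizes $f$, for $s\in(0,1)$ we have
\[
f(x)\ge f(sx'+(1-s)x)\ge sf(x')+(1-s)f(x)+\tfrac12Ks(1-s)\norm{x'-x}^2.
\]
Subtract $f(x)$, divide by $s$ and let $s\to0$.
As $f(x)=h^*(y)$ and $f(x')=h^*(y')-\pair{y'-y}{x'}$, this gives
\begin{equation}
\label{eq:leader}
h^*(y')-h^*(y)\le\pair{y'-y}{x'}-\tfrac12K\norm{x'-x}^2.
\end{equation}
Adding the same inequality with $y$ and $y'$ exchanged yields $K\norm{x'-x}^2\le\pair{y'-y}{x'-x}$.
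Hence
\begin{equation}
\label{eq:Lip}
\norm{x'-x}\le\norm{y'-y}_*/K
\qquad\text{and so}\qquad
\pair{y'-y}{x'-x}\le\norm{y'-y}_*^2/K.
\end{equation}

Now fix $T\ge1$ and, summing over $t=1,\frac32,\dots,T+\frac12$, put
\[
S_i=\sum_t\norm{x_{i,t+1/2}-x_{i,t}}^2,
\qquad
S=\sum_t\norm{x_{t+1/2}-x_t}^2=\sum_iS_i.
\]

\begin{lemma}
\label{lem:regret}
In any finite game, \eqref{eq:FTRL+} satisfies
\[
R_{i\alpha}(T)\le\frac{H_i}{\eta_i}+\frac{2\eta_iG_i^2}{K_i}\,S-\frac{K_i}{2\eta_i}\,S_i.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:FTRL+}, we have $y_{i,n+1}-y_{i,n+1/2}=\eta_ie_n$, where
\[
e_n=[v_i(x_{n+1/2})-v_i(x_n)]+(1-\lambda_i)[v_i(x_n)-v_i(x_{n-1/2})].
\]
Thus $\norm{e_n}_*^2\le2G_i^2(\norm{x_{n+1/2}-x_n}^2+\norm{x_n-x_{n-1/2}}^2)$ and, since $x_{1/2}=x_1$, we get $\sum_{n=1}^T\norm{e_n}_*^2\le2G_i^2S$.

Apply \eqref{eq:leader} to the two half-steps of round $n$.
The two linear terms add up to
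\[
\pair{y_{i,n+1}-y_{i,n}}{x_{i,n+1/2}}+\pair{y_{i,n+1}-y_{i,n+1/2}}{x_{i,n+1}-x_{i,n+1/2}}.
\]
The first pairing equals $\eta_iu_i(x_{n+1/2})$, and the second is at most $\eta_i^2\norm{e_n}_*^2/K_i$ by \eqref{eq:Lip}.
Summing over $n$ therefore gives
\[
h_i^*(y_{i,T+1})-h_i^*(0)\le\eta_i\sum_{n=1}^Tu_i(x_{n+1/2})+\frac{2\eta_i^2G_i^2}{K_i}\,S-\frac{K_i}{2}\,S_i.
\]
Taking $p=\alpha$ in the definition of $h_i^*(y_{i,T+1})$, and using $h_i^*(0)=-\min h_i$, we see that the left-hand side is at least $\eta_i\sum_{n=1}^Tu_i(\alpha;x_{-i,n+1/2})-H_i$.
Dividing by $\eta_i$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regret}}

By \eqref{eq:rate} and $m_iG_i\le L$, Lemma~\ref{lem:regret} gives
\begin{equation}
\label{eq:template}
R_{i\alpha}(T)\le\frac{H_i}{\eta_i}+\frac{G_i}{N+2}\,S-\frac{(N+2)L}{m_i}\,S_i.
\end{equation}
Multiply by $\mu_{i\alpha}$ and sum over $i$ and $\alpha$.
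The left-hand side vanishes by \eqref{eq:balance}, so
\begin{equation}
\label{eq:sum}
0\le\sum_j\frac{m_jH_j}{\eta_j}+\frac{NL}{N+2}\,S-(N+2)L\sum_jS_j
\le\sum_j\frac{m_jH_j}{\eta_j}-(N+1)LS.
\end{equation}
Since $m_j/L\le1/G_j$, we obtain $S\le\frac1{N+1}\sum_jH_j/(\eta_jG_j)$ for every $T$.
This is the first assertion, and substituting it in \eqref{eq:template} gives the second.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $i$ and $\alpha$, and write $r=r_{i\alpha}$ and $R=R_{i\alpha}$.

\step{1}{The regret is bounded on both sides}
By Theorem~\ref{thm:regret}, $R(T)\le B_i$.
By \eqref{eq:balance} and the same bound for the other actions,
\[
\mu_{i\alpha}R(T)=-\sum_{(j,\beta)\ne(i,\alpha)}\mu_{j\beta}R_{j\beta}(T)\ge-\sum_jm_jB_j.
\]
Hence there is a constant $M$ such that $\abs{R(T)}\le M$ for all $T$.

\step{2}{The gain tends to zero}
For all $n,k\ge1$, the definition of $R$ gives
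\begin{equation}
\label{eq:window}
k\,r(x_n)=R(n+k-1)-R(n-1)+\sum_{\ell=n}^{n+k-1}\bigl[r(x_n)-r(x_{\ell+1/2})\bigr].
\end{equation}
Keep $k$ fixed and let $n\to\infty$.
Each $x_{\ell+1/2}$ in the sum is fewer than $2k$ half-steps away from $x_n$, the half-steps tend to zero by Theorem~\ref{thm:regret}, and $r$ is Lipschitz on $\X$.
The sum therefore tends to zero, so $\limsup_n\abs{r(x_n)}\le2M/k$.
As $k$ is arbitrary, $r(x_n)\to0$.

\smallskip
Thus all gains vanish at every limit point of $x_n$, and every such point is a Nash equilibrium.
Since $\X$ is compact, the distance from $x_n$ to the set of equilibria tends to zero.
\qed

\begin{remark}
\label{rem:variants}
Theorem~\ref{thm:main} does not depend on our conventions.
A nonzero initial score is absorbed by replacing $h_i$ with $h_i-\pair{y_{i,1}}{\cdot}$, and a choice $x_{1/2}\ne x_1$ only adds a constant to the bound of Lemma~\ref{lem:regret}.
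One may also define $G_i$ and $S$ through any norm on profiles with $\norm{x}\le\sum_i\norm{x_i}$, such as the $L^1$ norm.
Then $\sum_jS_j\ge S/N$, and the first inequality in \eqref{eq:sum} still bounds $S$, because $\frac{N}{N+2}<\frac{N+2}{N}$.
\end{remark}

\begin{remark}
\label{rem:rate}
The identity \eqref{eq:window} also gives a rate.
If $r$ is $\Lambda$-Lipschitz, the Cauchy--Schwarz inequality yields
$r(x_n)^2\le8M^2/k^2+4\Lambda^2k\sum_{n\le t\le n+k-1}\norm{x_{t+1/2}-x_t}^2$.
Each $t$ lies in at most $k$ such windows, so $\sum_{n\le T}r(x_n)^2=O(T/k^2+k^2)$.
With $k=\lceil T^{1/4}\rceil$, the root mean square of the gains over the first $T$ rounds is $O(T^{-1/4})$.
\end{remark}

\section{A harmonic game in which play has no limit}
\label{app:example}

Take six players with actions $\pm1$, and identify a mixed strategy with its mean $\xi_i\in[-1,1]$.
Let
\[
u_1=u_2=u_3=-\xi_1\xi_2\xi_3\xi_4,\qquad
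u_4=3\xi_1\xi_2\xi_3\xi_4,\qquad
u_6=-u_5=\xi_1\xi_5\xi_6.
\]
Each $u_i$ is odd in $\xi_i$ and $\sum_iu_i=0$, so \eqref{eq:HG} holds with $\mu_{i\alpha}=1$.
Use the smooth regularizers $h_i=\frac12(\xi_i-c_i)^2$ with $c=(\frac12,\frac12,\frac12,1,\frac12,0)$, coefficients $\lambda_i=1$, and any common rate $\eta\le1$ that satisfies \eqref{eq:rate}.
Then $\xi_i$ is the projection onto $[-1,1]$ of $c_i+\theta_i$, where $\theta_i$ is half the difference of the player's two scores and follows \eqref{eq:FTRL+} with $\partial u_i/\partial\xi_i$ in place of $v_i$.

Write $z=\xi_5+\mathrm{i}\xi_6$.
We claim that $\xi_1=\xi_2=\xi_3=w>0$ and $\xi_4=1$ at all times, with $w_1=z_1=\frac12$ and
\begin{align*}
w_{n+1/2}&=w_n-\eta w_n^2, & z_{n+1/2}&=(1+\mathrm{i}\eta w_n)z_n,\\
w_{n+1}&=w_n-\eta w_{n+1/2}^2, & z_{n+1}&=\rho_nz_n,
\end{align*}
where $\rho_n=1-\eta^2w_nw_{n+1/2}+\mathrm{i}\eta w_{n+1/2}$.
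Indeed, if $0<w_n\le\frac12$ and $\abs{z_n}\le\frac12$, these formulas give $w_n/2\le w_{n+1/2}<w_{n+1}<w_n$, $\abs{z_{n+1/2}}<1$ and $0<\abs{\rho_n}\le1$.
So the projection is inactive for all players except the fourth, who stays at $1$ because $\theta_4\ge0$.
The claim follows by induction.

Now $w_{n+1}\le w_n-\eta w_n^2/4$, so $w_n\to0$.
It follows that $1/w_{n+1}-1/w_n=\eta w_{n+1/2}^2/(w_nw_{n+1})\to\eta$, and hence $w_n\sim1/(\eta n)$.
Consequently, $\abs{\rho_n}=1-O(n^{-2})$ and $\arg\rho_n\sim1/n$.
Thus $\abs{z_n}$ has a positive limit, while the argument of $z_n$ increases to infinity in vanishing increments.
The limit points of play therefore fill a circle.
Moreover, player~1 gains at least $w_n^2\sim(\eta n)^{-2}$ by switching to the action $-1$, so the gains do not decay geometrically.

\section{Continuous-time analysis}
\label{app:continuous}

The following is \cite[Theorem~2]{LMPPP24}.
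The proof is a condensed version of the volume argument of \cite{MPP18,LMPPP24}, and we claim no new idea in it.

\begin{theorem}
In a harmonic game, let $\dot y_i=v_i(x)$ and $x_i=Q_i(y_i)$.
For almost every $y(0)$, there are times $t_n\uparrow\infty$ such that $x(t_n)\to x(0)$.
The exceptional initial profiles $x(0)$ form a null subset of $\X$.
\end{theorem}

\begin{proof}
By \eqref{eq:Lip}, $Q_i$ is Lipschitz, and it is unchanged when a multiple of $\mathbf1=(1,\dots,1)$ is added to $y_i$.
The dynamics thus define a flow on $Z=\prod_i(\R^{\A_i}/\R\mathbf1)$, generated by a bounded Lipschitz field whose $i$-th block does not depend on the $i$-th block of variables.
Mollifying the field keeps this property and so gives smooth divergence-free fields.
Their flows preserve Lebesgue measure by Liouville's theorem and converge locally uniformly to our flow, which therefore preserves it too.

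By \eqref{eq:leader}, $h_i^*(y')-h_i^*(y)$ lies between $\pair{y'-y}{Q_i(y)}$ and $\pair{y'-y}{Q_i(y')}$, so $\nabla h_i^*=Q_i$.
The function
\[
E=\sum_{i,\alpha}\mu_{i\alpha}\,[h_i^*(y_i)-y_{i\alpha}]
\]
is well defined on $Z$, and $\dot E=-\sum_{i,\alpha}\mu_{i\alpha}r_{i\alpha}(x)=0$.
Since $h_i^*(y_i)\ge\max_\beta y_{i\beta}-\max h_i$, the invariant sets $\{E\le k\}$ are compact.

Poincar\'e's recurrence theorem states that, if a continuous map of a compact metric space preserves a finite Borel measure, then almost every point is a limit point of its own forward orbit.
Apply it to the time-one map on $\{E\le k\}$ for $k=1,2,\dots$, and use the continuity of $Q=(Q_i)_i$.
The last assertion holds because $Q\colon Z\to\X$ is Lipschitz and $\dim Z=\dim\X$, so $Q$ maps null sets to null sets.
\end{proof}

\end{document}
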